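\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\a{\mathfrak{q}}
\def\L{{\mathcal L}}
\def\K{{\mathcal K}}
\def\d{\,{\rm d}}
\def\hu{\widehat u}
\def\hO{\widehat\Omega}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[A nonlocal Stefan problem with Allee effect]{\bf Sharp thresholds and slow fronts in a nonlocal Stefan problem with Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal one-phase Stefan problem of Cort\'azar, Quir\'os and Wolanski with a growth term showing an Allee effect, either weak (degenerate monostable) or strong (bistable or of combustion type). On the line, and in the radial case in every dimension, we prove that the threshold between confinement and invasion is sharp: an increasing family of data contains at most one solution that does neither. On the line we find the leading term of the free boundary of such a solution, with its constant. It has order $t^{(p-1)/(2p)}$ if the growth term behaves like $u^p$ at the origin, $\log t$ in the bistable case, and $t^{1/2}$ in the combustion case. The method also gives the exact speed of the slow solutions of the local superlinear Stefan problem, and their uniqueness within ordered families.
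\end{abstract}

\maketitle

\section{Introduction}

This paper is about the borderline between confinement and invasion for a population that disperses by jumps, occupies a habitat with a sharp free boundary, and reproduces poorly at low densities. We prove that the borderline is sharp, and we compute how fast the habitat grows on it.

With local diffusion the model is $\partial_tu=\partial^2_{xx}u+f(u)$ in an interval whose ends move by Stefan's law. For bistable and combustion reactions, Du and Lou~\cite{DL} proved that an increasing family of data contains at most one \emph{transition solution}, which neither vanishes nor spreads. They followed the work of Zlato\v{s}~\cite{Z} and Du and Matano~\cite{DM} on the Cauchy problem. Du, Lou and Zhou~\cite{DLZ} then showed that the free boundary of this solution moves like $\log t$ or $t^{1/2}$. This theory relies on phase plane analysis and on counting zeros. Less is known if $f$ degenerates at the origin. For $f(u)=u^p$, all global solutions decay~\cite{GST,FS}, and some of them, called \emph{slow}, have an unbounded free boundary~\cite{FS}. As far as we know, neither their uniqueness nor their exact speed has been established.

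Let $J:\R^N\to\R$ be continuous and radial, positive in the ball $B_d=\{|x|<d\}$ and zero elsewhere, with $\int J=1$, and let $\L u=J*u-u$. In the model of Cort\'azar, Quir\'os and Wolanski~\cite{CQW}, the density obeys $\partial_tu=\L u$ in the habitat $\Omega_t$, and the habitat expands at the rate at which individuals jump out of it. Cao, Du, Li and Li~\cite{CDLL} arrived independently at the model with a growth term,
$$
\partial_tu=\L u+f(u)\quad\text{in }\Omega_t .
$$
For Fisher--KPP reactions every solution vanishes or spreads, and the spreading speed is known~\cite{CDLL,DLiZ,DN}. With an Allee effect there is a third possibility. Neither the phase plane nor zero counting is available for $\L$, and we know of no earlier result on the threshold for this problem.

We assume throughout that $f$ is locally Lipschitz in $[0,\infty)$ and that, for some $\theta\in[0,1)$:
\begin{itemize}
\item[(f1)] $f(0)=0$, $f\le0$ in $[0,\theta]$, $f>0$ in $(\theta,1)$, $f<0$ in $(1,\infty)$, and $\int_0^1f>0$.
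\item[(f2)] There are $q>1$ and $\eta\in(0,1-\theta)$ such that $u^{-q}f(u)$ is nondecreasing in $(0,\theta+\eta]$. If $\theta>0$, $f$ is also nonincreasing in $[0,\eta]$.
\item[(f3)] $f'\le1-\beta$ almost everywhere, for some $\beta>0$.
\end{itemize}
The main cases are the following.
\begin{itemize}
\item[(W)] \emph{Weak Allee effect}: $\theta=0$ and $f(u)\sim au^p$ as $u\to0$, with $a>0$ and $p>1$.
\item[(B)] \emph{Bistable}: $\theta>0$, $f<0$ in $(0,\theta)$, and $f'(0)<0$.
\item[(C)] \emph{Combustion}: $\theta>0$ and $f=0$ in $[0,\theta]$.
\end{itemize}
Condition (f2) holds for $au^p(1-u)$, for $C^1$ bistable reactions with $f'(\theta)>0$, and for combustion reactions that are convex near $\theta$. Condition (f3) is the usual one that excludes pinning~\cite{BFRW}. We will see that it cannot simply be dropped.

Section~\ref{sect:problem} treats together the problem on the line and the radial problem in any dimension. In Section~\ref{sect:threshold} we prove our first main result, Theorem~\ref{teo:threshold}: \emph{of two solutions with ordered and different data, either the smaller one stays confined or the larger one invades the whole space}. The data need not be monotone, nor symmetric if $N=1$, and the kernel need not be monotone.

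In Section~\ref{sect:transition} we describe the transition solutions on the line, for $J$ nonincreasing in $|x|$. If $\Omega_t=(s^-(t),s^+(t))$, then, as $t\to\infty$,
$$
\pm s^\pm(t)\sim
\begin{cases}
c_W\,t^{\frac{p-1}{2p}}&\text{in case (W)},\\
c_B\log t&\text{in case (B)},\\
c_C\,t^{1/2}&\text{in case (C)},
\end{cases}
$$
with explicit constants that do not depend on $u_0$; see Theorems~\ref{teo:W}, \ref{teo:B} and~\ref{teo:C}. The last of these proofs also identifies the constant in the $t^{1/2}$ law found in~\cite{CQW} for the half-line. In case (W) the transition solution decays to zero while its habitat fills the line. Here the threshold can be due entirely to the free boundary, since without it no nontrivial solution decays when $p\le1+2/N$~\cite{A}. Our arguments for this case also apply to the local problem with $f(u)=u^p$; see Theorem~\ref{teo:local}. We do not obtain the transition speeds for $N\ge2$, nor convergence to a single stationary solution in case (B).

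Several ideas are borrowed. The comparison of a solution with small translates of a smaller one comes from~\cite{DM}, and we enlarge the translation by the sliding method~\cite{BN}. That negative energy forces propagation was shown for local equations by Muratov and Zhong~\cite{MZ}; see~\cite{BR} for energy methods in the nonlocal setting. Ratios of solutions near the ignition temperature appear in~\cite{Z}, and concave functions of a solution serve as supersolutions in~\cite{BCMR}.

Finally, let us mention the related work without free boundaries. Sharp thresholds for local equations in several dimensions were obtained in~\cite{P,MZ2}, and for nonlocal bistable equations, under various additional hypotheses, in~\cite{ZLY,Hu}. See also~\cite{ADK,BCFF}.

\section{The problem on the line and in the radial case}\label{sect:problem}

\noindent\emph{Notation. } We write $\Omega=\{(x,t):x\in\Omega_t,\ t>0\}$, $M(t)=\int u(\cdot,t)$, $F(u)=\int_0^uf$ and $w^h=w(\cdot+h)$. The letter $K$ denotes a Lipschitz constant of $f$ on the range of the functions under consideration, and $P_tw={\rm e}^{-t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n}*w$.

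\medskip

\noindent\textsc{Problem (P)}: Let $\Omega_0$ be a bounded open interval if $N=1$, and a ball centered at the origin if $N\ge2$. Given $\mu>0$ and $u_0\in C(\R^N)$, positive in $\Omega_0$, zero elsewhere, and radial if $N\ge2$, find a continuous function $u$ and sets $\Omega_t=(s^-(t),s^+(t))$ or $\Omega_t=B_{R(t)}$, with $s^\pm,R\in C^1$, such that
$$
\left\{
\begin{array}{ll}
\partial_tu=\L u+f(u)\ \text{in }\Omega,\quad u=0\ \text{outside }\Omega,\quad u(\cdot,0)=u_0,&\\[6pt]
\displaystyle\dot s^+=\mu\int_{s^+}^\infty J*u,\qquad \dot s^-=-\mu\int_{-\infty}^{s^-}J*u&\text{if }N=1,\\[10pt]
\displaystyle\frac{\rm d}{{\rm d}t}|\Omega_t|=\mu\int_{\R^N\setminus\Omega_t}J*u&\text{if }N\ge2.
\end{array}\right.
$$

\medskip

For $f=0$ and $\mu=1$ these are Problems (1D-CS) and (R) of~\cite{CQW}.

\subsection{Existence and uniqueness}
If $f$ is locally Lipschitz, vanishes at $0$ and is negative for large arguments, Problem~(P) has a unique global solution; see \cite[Theorem 1.1]{CDLL} for $N=1$ and \cite[Theorem 1.1]{DN} for $N\ge2$. The solution is bounded, it is positive in $\Omega$, and its free boundary moves strictly outwards. Integrating the equation we get
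\begin{equation}\label{eq:mass}
\frac{\rm d}{{\rm d}t}\big(|\Omega_t|+\mu M(t)\big)=\mu\int f(u(\cdot,t)).
\end{equation}

We say that $u$ \emph{vanishes} if $\bigcup_t\Omega_t$ is bounded and $u\to0$ uniformly. It \emph{spreads} if $\bigcup_t\Omega_t=\R^N$ and $u\to1$ locally uniformly. Otherwise it is a \emph{transition solution}. We write $(u_0,\mu)\prec(\hu_0,\widehat\mu)$ if $u_0\le\hu_0$, $\mu\le\widehat\mu$ and the two pairs are different.

\subsection{Comparison and regularity}
We will use the maximum principle in the following form.

\begin{lema}\label{lem:mp}
Let $w$ be locally bounded, bounded above, and Lipschitz in $t\in[t_0,t_1]$. Assume that, for each $x$, $\partial_tw\le\L w+cw$ for almost every $t$ such that $w(x,t)>0$, where $c\ge0$. Then $w_+(\cdot,t)\le{\rm e}^{c(t-t_0)}P_{t-t_0}w_+(\cdot,t_0)$. Moreover, $P_tg\to0$ uniformly as $t\to\infty$ if $g\in L^1\cap L^\infty$.
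\end{lema}
\begin{proof}
We have $\partial_tw_+\le J*w_++(c-1)w_+$ for almost every $t$. Integrating and iterating we get the first claim. The second holds because $\|J^{*n}\|_\infty\le C\int|\mathcal FJ|^n\to0$, where $\mathcal FJ\in L^2$ is the Fourier transform of $J$.
\end{proof}

In particular, comparison with the equation $y'=f(y)$ gives $\limsup_{t\to\infty}\max u(\cdot,t)\le1$.

The equation has no smoothing effect. Nevertheless, the free boundary condition prevents the formation of jumps, even in infinite time.

\begin{lema}\label{lem:uc}
The solution is uniformly continuous in $\R^N\times[0,\infty)$. Its modulus of continuity depends only on $J$, $f$, a lower bound for $\mu$, and the size and the modulus of continuity of $u_0$.
\end{lema}
\begin{proof}
Since $\partial_tu$ is bounded, we only need to consider the space variable. Let $\omega$ be a common modulus of continuity for $u_0$ and all the functions $J*u(\cdot,t)$. Let $|x-x'|\le r^2\le1$, and suppose that $x$ and $x'$ enter the habitat at times $\tau\le\tau'\le\infty$.

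For $\tau<t<\tau'$ there is a point $y\in\partial\Omega_t$ between $x$ and $x'$. If $e$ is the outer normal at $y$, the normal speed there satisfies
$$
V(t)\ge\mu\int_0^rJ*u(y+\rho e,t)\d\rho\ge\mu r\big(J*u(x,t)-\omega(2r)\big).
$$
Moreover $\int_\tau^{\tau'}V\le r^2$. By (f3), $\partial_tu\le J*u-\beta u$. Hence, if $\tau'>0$,
$$
|u(x,t)-u(x',t)|=u(x,t)\le\omega(r^2)+\frac{\omega(2r)}\beta+\frac r\mu\quad\text{for }t\le\tau'.
$$
For $t>\tau'$ the difference $w=u(x,\cdot)-u(x',\cdot)$ satisfies $\partial_t|w|\le\omega(r^2)-\beta|w|$, again by (f3). The result follows.
\end{proof}

\begin{prop}\label{prop:comparison}
If $u_0\le\hu_0$ and $\mu\le\widehat\mu$, then $u\le\hu$ and $\Omega_t\subset\hO_t$. For each $t$, the habitat $\Omega_t$ and the function $u(\cdot,t)$, in the uniform norm, depend continuously on $\mu$, $\Omega_0$ and $u_0$.
\end{prop}
\begin{proof}
Let $X(t)=\|(u-\hu)_+(\cdot,t)\|_1$. Let $Z=(s^+-\widehat s^+)_++(\widehat s^--s^-)_+$ if $N=1$, and $Z=|\Omega_t\setminus\hO_t|$ if $N\ge2$. A point where $u>\hu$ lies either in both habitats, where we can subtract the equations, or in a set of measure at most $Z$. Hence $X'\le KX+CZ$. The free boundary conditions give $Z'\le2\mu X+2(\mu-\widehat\mu)_+\|\hu(\cdot,t)\|_1$. Gronwall's lemma yields comparison, and also continuous dependence in $L^1$. Lemma~\ref{lem:uc} upgrades the latter to the uniform norm.
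\end{proof}

We also need to compare with translates, which are not radial when $N\ge2$. To this end we localize the free boundary condition. Fix $z$. By convexity, the points $x\in\Omega_t$ with $x+z\notin\Omega_t$ are, up to a null set, the points of $\Omega_t$ of the form $y-\rho z$, with $0<\rho<1$, $y\in\partial\Omega_t$ and $z\cdot e>0$, where $e$ is the outer normal at $y$. The volume element is $(z\cdot e)\d\rho\d S(y)$. Integrating $J(z)u(x,t)$, and using the radial symmetry if $N\ge2$, we find that the normal speed at $y$ is
\begin{equation}\label{eq:speed}
V(y,t)=\mu\int_{\R^N}J(z)(z\cdot e)_+\int_0^1u(y-\rho z,t)\d\rho\d z .
\end{equation}

\begin{prop}\label{prop:strong}
Let $(u_0,\mu)\prec(\hu_0,\widehat\mu)$. Then $\hu(\cdot,t)>u(\cdot,t)$ in $\overline{\Omega_t}$ for all $t>0$. Moreover, there is $\varepsilon>0$ such that $\hu(x,t)\ge u(x+h,t)$ for all $x$, all $|h|\le\varepsilon$ and all $t\ge1$.
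\end{prop}
\begin{proof}
Let $w=\hu-u^h$. Assume that $\Omega_t-h\subset\hO_t$ for $t_0\le t\le t_1$, and that $w(\cdot,t_0)$ is nonnegative and nontrivial. By Lemma~\ref{lem:mp}, $w\ge0$ up to time $t_1$. Hence $\partial_tw\ge J*w-(1+K)w$ in $\hO$. Thus positivity at a point persists in time, and $J*w=0$ at any zero of $w$ in $\hO$ with $t>t_0$. Since $\hO_t$ is connected, $w>0$ in $\hO_t$ for $t_0<t\le t_1$.

The boundaries of $\Omega_t-h$ and $\hO_t$ cannot touch at such a time. Indeed, they would have the same normal at the contact point, and by~\eqref{eq:speed} the outer one would be strictly faster there. This is incompatible with the inclusion at earlier times.

With $h=0$ this proves the first claim. (If $u_0=\hu_0$, the initial speeds differ, and we take $t_0>0$ small.) Hence, for small $h$, the closure of $\Omega_1-h$ lies in $\hO_1$, and $w(\cdot,1)$ is nonnegative and nontrivial. Since the boundaries can never touch, both inequalities persist.
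\end{proof}

\subsection{Asymptotic behaviour}
We begin with three facts on stationary supersolutions.

\begin{lema}\label{lem:stat}
Let $\psi\ge0$ be bounded and continuous, with $\L\psi+f(\psi)\le0$ in $\{\psi>0\}$.
\begin{itemize}
\item[(i)] Either $\psi\equiv0$ or $\psi>0$ everywhere.
\item[(ii)] If $\varphi$ is continuous, $0\le\varphi\le\psi$, $\L\varphi+f(\varphi)\ge0$, and $\varphi=\psi$ at some point, then $\varphi\equiv\psi$.
\item[(iii)] If $\inf\psi>\theta$, then $\psi\ge1$.
\end{itemize}
\end{lema}
\begin{proof}
At a boundary point of $\{\psi>0\}$ continuity would give $J*\psi\le0$, which is impossible. This proves (i). In (ii), $J*(\psi-\varphi)\le0$ at every contact point, so the contact set is open as well as closed. In (iii), a minimizing sequence gives $f(\inf\psi)\le0$.
\end{proof}

Consider the energy $E(w)=\frac12\int w(w-J*w)-\int F(w)$, whose first term is nonnegative. Since $\partial_tu=0$ outside $\Omega$,
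\begin{equation}\label{eq:energy}
\frac{\rm d}{{\rm d}t}E(u(\cdot,t))=-D(t),\qquad D(t):=\|\partial_tu(\cdot,t)\|_2^2 .
\end{equation}

\begin{prop}\label{prop:spreading}
If there is a continuous function $w$ with $0\le w\le u(\cdot,t_0)$ and $E(w)<0$, then $u$ spreads. In particular, there are $u_*\in(\theta,1)$ and $R_*$ such that $u$ spreads if at some time $u\ge u_*$ in a ball of radius $R_*$.
\end{prop}
\begin{proof}
We minimize $E$ on $\{\varphi\in L^2:0\le\varphi\le w\}$. The function $r\mapsto r^2/2-F(r)$ is convex, by (f3). The term $\int\varphi\,J*\varphi$ is weakly continuous on this set, since $w$ has compact support. So there is a minimizer $\varphi$, and its variational inequality reads
$$
\varphi=\min\big\{w,({\rm id}-f)^{-1}(J*\varphi)\big\}.
$$
Hence $\varphi$ is continuous and $\L\varphi+f(\varphi)\ge0$. As $E(\varphi)<0$, we have $\max\varphi>\theta$. By Lemma~\ref{lem:mp}, $u\ge\varphi$ for $t\ge t_0$.

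Let $\psi(x)=\liminf_{t\to\infty}u(x,t)\ge\varphi(x)$, which is continuous by Lemma~\ref{lem:uc}. If $\psi(x)>0$, take $t_n\to\infty$ with $u(x,t_n)\to\psi(x)$ and $\partial_tu(x,t_n)\to0$. Fatou's lemma gives $\L\psi+f(\psi)\le0$ at $x$. Therefore $\psi>0$ everywhere, by Lemma~\ref{lem:stat}(i).

The set $\{h:\psi\ge\varphi^h\}$ is closed and contains $0$. It is also open, by Lemma~\ref{lem:stat}(ii) and the compact support of $\varphi$. So $\psi\ge\max\varphi>\theta$, and then $\psi\ge1$. Together with Lemma~\ref{lem:uc}, this shows that $u$ spreads.

For the last claim take $u_*<1$ with $F(u_*)>0$, and $w=u_*\min\{1,(R-|x|)_+\}$. Then $E(w)\le-F(u_*)|B_R|+o(R^N)$ as $R\to\infty$.
\end{proof}

By a \emph{limit} of $u$ we mean a locally uniform limit of $u(\cdot+x_n,t_n)$, where $x_n\in\R^N$ and $t_n\to\infty$. By Lemma~\ref{lem:uc}, the limits form a compact, translation invariant and uniformly equicontinuous set.

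\begin{prop}\label{prop:limits}
Assume that $u$ does not spread. Then $E(u(\cdot,t))\ge0$ for all $t$. Every limit $\varphi$ solves $\L\varphi+f(\varphi)=0$ in the whole of $\R^N$, is either zero or everywhere positive, and satisfies $\varphi\le1$ and $\inf\varphi\le\theta$.
\end{prop}
\begin{proof}
The first claim follows from Proposition~\ref{prop:spreading}. Hence $\int_0^\infty D<\infty$, and $u(\cdot+x_n,t_n+t)\to\varphi$ for every $t\in[0,1]$. Integrating the equation in time we get $\L\varphi+f(\varphi)=0$ in $\{\varphi>0\}$, and Lemma~\ref{lem:stat}(i) applies. If $\inf\varphi>\theta$, then $\varphi\equiv1$, and $u$ would spread by Proposition~\ref{prop:spreading}.
\end{proof}

Consequently, \emph{$u$ vanishes as soon as its habitat stays bounded}, since then all its limits are zero. If $\theta>0$ and $u\le\theta$ at some time, then $f(u)\le0$ from then on, and $u$ vanishes by~\eqref{eq:mass}. The next criterion also covers $\theta=0$.

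\begin{lema}\label{lem:vanishing}
There is $c_J>0$ with the following property. Let $\Omega_T\subset B_R$, $R\ge d$, and $m=\max u(\cdot,T)$. If $12\mu m<1$ and $f(r)\le c_Jr/R^2$ for $0\le r\le2m$, then $u$ vanishes.
\end{lema}
\begin{proof}
Let $\phi(x)=(\cos(x_1/(4R)))_+$. In $B_{2R}$ we have $\phi\ge1/2$ and $\L\phi=-2\lambda\phi$, with $\lambda\ge c_J/R^2$ for a suitable $c_J$. By Lemma~\ref{lem:mp}, $u\le2m\,{\rm e}^{-\lambda(t-T)}\phi$ as long as $\Omega_t\subset B_{2R}$. During that time $f(u)\le\lambda u$, and~\eqref{eq:mass} gives $|\Omega_t|-|\Omega_T|\le3\mu m|B_{2R}|<|B_{2R}|/4$. So the free boundary never reaches $\partial B_{2R}$.
\end{proof}

\section{The sharp threshold}\label{sect:threshold}

\noindent\emph{Notation. } In this section $u$ and $\hu$ are solutions with $(u_0,\mu)\prec(\hu_0,\widehat\mu)$. With $q$ as in (f2), we set
$$
H(a,b)=\big(a^{1-q}+b^{1-q}\big)^{-1/(q-1)}\quad\text{for }a,b>0,\qquad H(a,b)=0\quad\text{if }ab=0 .
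$$
This function is concave, nondecreasing in each variable and homogeneous of degree one. Moreover, $H\le\min\{a,b\}$, $\partial_aH=(H/a)^q$, and $H(a,b)/a\to1$ as $b/a\to\infty$.

\subsection{Two auxiliary results}
The function $H$ combines a solution with a supersolution of the linear equation.

\begin{lema}\label{lem:mean}
Let $z\ge0$ be bounded and Lipschitz in $t$, and let $Y=H(\hu,z)$. Then $\partial_tY\ge\L Y+f(Y)$ wherever $0<\hu\le\theta+\eta$, $z>0$ and $\partial_tz\ge\L z$.
\end{lema}
\begin{proof}
The graph of $H$ lies below its tangent planes. Hence $\L Y\le\partial_aH\,\L\hu+\partial_bH\,\L z$. Since $Y\le\hu$, (f2) gives
$$
\partial_tY-\L Y\ge\partial_aH\,f(\hu)=Y^q\,\hu^{-q}f(\hu)\ge f(Y).\qedhere
$$
\end{proof}

When $\theta=0$, stationary solutions are almost constant where they are small.

\begin{lema}\label{lem:flat}
Let $\theta=0$, $R>0$ and $\kappa>0$. There is $\delta>0$ such that every continuous solution $0\le\varphi\le1$ of $\L\varphi+f(\varphi)=0$ satisfies $\varphi(x)\le(1+\kappa)\varphi(y)$ whenever $\varphi(x)<\delta$ and $|x-y|\le R$.
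\end{lema}
\begin{proof}
We have $\beta\varphi\le J*\varphi\le\varphi$. Given $\rho$, there are $n$ and $C$ such that $J(x-\cdot)\le CJ^{*n}$ for $|x|\le\rho$. Therefore $\beta\varphi\le CJ^{*n}*\varphi(0)\le C\varphi(0)$ in $B_\rho$.

Let $\varphi_j$ be positive solutions with $\varphi_j(0)\to0$. Then $g_j=\varphi_j/\varphi_j(0)$ is locally bounded. Since $f(r)=O(r^q)$, we have $g_j-J*g_j\to0$ locally uniformly. So a subsequence converges locally uniformly to some $g=J*g\ge0$ with $g(0)=1$. By the theorem of Choquet and Deny~\cite{CD}, the nonnegative continuous solutions of $g=J*g$ are mixtures of the exponentials ${\rm e}^{\xi\cdot x}$ with $\int J(z){\rm e}^{-\xi\cdot z}\d z=1$. As $J$ is even, only $\xi=0$ occurs. Thus $g\equiv1$, which proves the lemma.
\end{proof}

\subsection{Decay}
We first show that $u$ must decay if $\hu$ does not spread. The idea is to enlarge indefinitely the translations allowed by Proposition~\ref{prop:strong}.

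\begin{prop}\label{prop:decay}
If $\hu$ does not spread, then $u\to0$ uniformly as $t\to\infty$.
\end{prop}
\begin{proof}
Let $\K$ be the set of pairs $(\varphi,\psi)$ of limits of $u$ and $\hu$ along a common sequence $(x_n,t_n)$. It is compact and translation invariant. Proposition~\ref{prop:limits} applies to both components, and $\psi\ge\varphi^h$ for $|h|\le\varepsilon$.

\smallskip
\noindent\textsc{Step 1.} \emph{There are $\gamma\in(0,\eta/2)$ and $T\ge1$ such that $\hu\ge u+\gamma$ wherever $u\ge\theta+\eta/2$ and $t\ge T$.}

Otherwise some pair has $\psi(0)=\varphi(0)>\theta$, and then $\psi\equiv\varphi$ by Lemma~\ref{lem:stat}(ii). Thus $\varphi\ge\varphi^h$ for all small $h$. So $\varphi$ is a constant larger than $\theta$, contradicting Proposition~\ref{prop:limits}.

\smallskip
\noindent\textsc{Step 2.} \emph{There is $\Lambda>0$ such that $\varphi\le G(\psi)$ for all pairs in $\K$, where $G(a)=H(a,\Lambda)$ if $\theta>0$ and $G(a)=H(a,\Lambda a)$ if $\theta=0$.}

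By Proposition~\ref{prop:strong}, $\hu(\cdot,T)\ge(1+\kappa)u(\cdot,T)$ for some $\kappa>0$. Take $\Lambda$ so large that $G(a)\ge a/(1+\kappa)$ and $G(a)\ge a-\gamma$ on the range of $\hu$. Then $u\le G(\hu)$ at time $T$. At a later point where $u>G(\hu)$ we have $0<u\le\hu<u+\gamma$. By Step 1, $u<\theta+\eta/2$ there, and hence $\hu<\theta+\eta$. So Lemma~\ref{lem:mean} applies at that point, with $z=\Lambda$ if $\theta>0$ and $z=\Lambda\hu$ if $\theta=0$. Lemma~\ref{lem:mp} then gives $u\le G(\hu)$ for $t\ge T$.

\smallskip
\noindent\textsc{Step 3.} \emph{The set $\Sigma=\{h:\psi\ge\varphi^h\text{ for all }(\varphi,\psi)\in\K\}$ is the whole of $\R^N$.}

This set is closed and contains $0$. Let us prove that it is open. Fix $h\in\Sigma$ and $\delta>0$. Then $\psi-\varphi^h$ has a positive lower bound in $\{\varphi^h\ge\delta/2\}$, uniformly in $\K$. If not, compactness and Lemma~\ref{lem:stat}(ii) would give a pair with $\psi\equiv\varphi^h\not\equiv0$. This is impossible, since $\sup\varphi\le G(\sup\psi)<\sup\psi$. By equicontinuity, for all $h'$ close to $h$,
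\begin{equation}\label{eq:gap}
\psi>\varphi^{h'}\quad\text{in }\{\varphi^{h'}\ge\delta\},\quad\text{for all }(\varphi,\psi)\in\K .
\end{equation}

If $\theta=0$, Step 2 says that $\psi\ge(1+\kappa')\varphi$ for some $\kappa'>0$. Take $\delta$ from Lemma~\ref{lem:flat}, for this $\kappa'$ and $R=|h|+1$. Then $\varphi^{h'}\le(1+\kappa')\varphi\le\psi$ in $\{\varphi^{h'}<\delta\}$. Hence $h'\in\Sigma$.

If $\theta>0$, take $\delta=\eta$ and return to the evolution. Let $\delta'>0$. For all large $t$,
$$
\hu>u^{h'}\ \text{ where }u^{h'}\ge\eta,\qquad u^{h'}\le\delta'\ \text{ outside }\hO_t .
$$
The first statement follows from~\eqref{eq:gap}. The second holds because $\psi(0)=0$ implies $\varphi(0)=0$, and hence $\varphi\equiv0$. Thus, where $w=u^{h'}-\hu-\delta'$ is positive, we have $0<\hu<u^{h'}<\eta$. Since $f$ is nonincreasing in $[0,\eta]$, $\partial_tw\le\L w$ there. By Lemma~\ref{lem:mp}, $w_+\to0$ uniformly. As $\delta'$ is arbitrary, $h'\in\Sigma$.

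\smallskip
\noindent\textsc{Step 4.} By Step 3 and Proposition~\ref{prop:limits}, $\sup\varphi\le\inf\psi\le\theta$ for all pairs in $\K$. If $\theta=0$, this is the claim. Let $\theta>0$ and assume that $u$ does not vanish. Then $\max u(\cdot,t)>\theta$ for all $t$, so some pair has $\varphi(0)=\theta$. By Lemma~\ref{lem:stat}(ii), $\varphi\equiv\theta$. Step 2 now gives $\theta\le G(\inf\psi)<\inf\psi$, a contradiction.
\end{proof}

\subsection{Confinement}
When $\theta=0$, decay does not imply that the habitat is bounded, and the limits carry no information on this question. We show instead that a solution lying below a decaying one is controlled by the linear problem.

\begin{prop}\label{prop:confinement}
If $\hu\to0$ uniformly, then $u$ vanishes.
\end{prop}
\begin{proof}
Take $T\ge1$ such that $\hu\le\eta$ for $t\ge T$, and $\kappa>0$ such that $\hu(\cdot,T)\ge(1+\kappa)u(\cdot,T)$. Choose $\Lambda$ with $H(1+\kappa,\Lambda)\ge1$. Let $z\ge0$ solve the linear problem in the habitat of $u$,
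$$
\partial_tz=\L z\ \text{ in }\Omega\cap\{t>T\},\qquad z=0\ \text{ outside }\Omega,\qquad z(\cdot,T)=\Lambda u(\cdot,T).
$$
For $\delta>0$, the function $H(\hu,z+\delta)$ is above $u$ at time $T$. By Lemma~\ref{lem:mean} it is a supersolution in $\Omega$. Hence $u\le H(\hu,z+\delta)\le z+\delta$ for $t\ge T$, and so $u\le z$. Therefore
$$
\frac{\rm d}{{\rm d}t}|\Omega_t|=\mu\int_{\R^N\setminus\Omega_t}J*u\le\mu\int_{\R^N\setminus\Omega_t}J*z=-\mu\frac{\rm d}{{\rm d}t}\int z .
$$
We conclude that $|\Omega_t|\le|\Omega_T|+\mu\Lambda M(T)$.
\end{proof}

\subsection{The trichotomy}
We can now prove that the threshold is sharp.

\begin{teo}\label{teo:threshold}
Consider Problem {\rm(P)} in any dimension, with $f$ satisfying {\rm(f1)--(f3)}.
\begin{itemize}
\item[(i)] If $(u_0,\mu)\prec(\hu_0,\widehat\mu)$, then either $u$ vanishes or $\hu$ spreads.
\item[(ii)] Let $(u_0^\lambda,\mu^\lambda)$, with $\lambda$ in an open interval, be increasing for $\prec$. Assume that $\mu^\lambda$, $\Omega_0^\lambda$ and $u_0^\lambda$, in the uniform norm, depend continuously on $\lambda$. If one of the solutions $u^\lambda$ vanishes and another one spreads, there is $\lambda^*$ such that $u^\lambda$ vanishes for $\lambda<\lambda^*$, spreads for $\lambda>\lambda^*$, and is a transition solution for $\lambda=\lambda^*$.
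\end{itemize}
\end{teo}
\begin{proof}
(i) Assume that $\hu$ does not spread. Let $v$ be the solution with coefficient $\widehat\mu$ that starts at time $1$ from $(u+\hu)(\cdot,1)/2$. Proposition~\ref{prop:decay}, applied to $v$ and $\hu$, gives $v\to0$ uniformly. Proposition~\ref{prop:confinement}, applied to $u$ and $v$, shows that $u$ vanishes.

(ii) By comparison, the parameters giving vanishing form an initial segment, and those giving spreading a final segment. A vanishing solution eventually satisfies the hypotheses of Lemma~\ref{lem:vanishing} with room to spare. Likewise, a spreading one eventually exceeds $u_*$ in $\overline{B_{R_*}}$. By Proposition~\ref{prop:comparison}, both segments are open. Their complement is therefore nonempty, and by (i) it is a single point.
\end{proof}

Small data vanish, by Lemma~\ref{lem:vanishing}, and large and wide data spread, by Proposition~\ref{prop:spreading}. So transition solutions exist for every $f$ as above.

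If $\theta>0$, the compact support of $J$ was used only in Lemma~\ref{lem:vanishing}, which can then be replaced by the criterion $\max u(\cdot,T)<\theta$. In that case the theorem holds for every bounded, continuous and radial probability density with $J(0)>0$, however heavy its tail.

Without (f3) the theorem may fail. Let $f$ be bistable with $f(r_0)>r_0$ for some $r_0<1$, and let $r_0\le\max u_0\le1$. Since $\partial_tu\ge f(u)-u$, we have $\max u(\cdot,t)\ge r_0$ for all $t$. On the other hand, the function equal to $1$ in $B_\rho$ and to $\theta/2$ elsewhere is a supersolution if $\|J\|_\infty|B_\rho|\le-f(\theta/2)$. Thus all such data supported in $B_\rho$ give transition solutions.

\section{Transition solutions on the line}\label{sect:transition}

In this section $N=1$, $J$ is nonincreasing in $[0,\infty)$, and $u$ is a transition solution.

\medskip

\noindent\emph{Notation. } We fix $b\ge d$ with $\Omega_0\subset(-b,b)$, and write $s(t)=|\Omega_t|/2$, $m(t)=\max u(\cdot,t)$ and $\a=\frac12\int z^2J(z)\d z$. The function $k(x)=\a^{-1}\int_{|x|}^\infty(z-|x|)J(z)\d z$ is a probability density, positive exactly in $(-d,d)$, and $\a k''=J-\delta_0$. Hence
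\begin{equation}\label{eq:k}
\L w=\a\,(k*w)'' .
\end{equation}

\subsection{Asymptotic behaviour}
We start with the nonlocal version of a reflection argument used in~\cite{DL}.

\begin{lema}\label{lem:reflection}
The function $u(\cdot,t)$ is nonincreasing in $[b,\infty)$ and nondecreasing in $(-\infty,-b]$. Moreover, $|s^++s^-|\le2b$.
\end{lema}
\begin{proof}
Fix $\lambda\ge b$. Let $x'=2\lambda-x$ and $w(x,t)=u(x',t)-u(x,t)$. Put $X(t)=\int_\lambda^\infty w_-(\cdot,t)$ and $Z=(s^++s^--2\lambda)_+$. Both vanish at $t=0$.

Suppose that $w<0$ at some $x>\lambda$, so that $x\in\Omega_t$. If $x'\notin\Omega_t$, then $x$ belongs to $[2\lambda-s^-,s^+)$, an interval of length $Z$. Otherwise we subtract the equations and use
$$
J*u(x')-J*u(x)=\int_\lambda^\infty\big(J(x-y)-J(x-y')\big)w(y)\d y,
$$
where the kernel lies between $0$ and $J(x-y)$. We obtain $X'\le(1+K)X+CZ$.

Let $\mathcal T(r)=\int_r^\infty J$. If $Z>0$, then $\mathcal T(y'-s^-)\ge\mathcal T(s^+-y)$. Hence
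$$
\dot s^++\dot s^-\le-\mu\int_\R\mathcal T(s^+-y)w(y)\d y=-\mu\int_\lambda^\infty\big(\mathcal T(s^+-y)-\mathcal T(s^+-y')\big)w(y)\d y\le\mu X .
$$
Gronwall's lemma gives $X=Z=0$. The case $\lambda\le-b$ is symmetric, and the lemma follows.
\end{proof}

Since $u$ does not vanish, $s(t)\to\infty$. By the lemma, $s^\pm=\pm s+O(1)$.

\begin{prop}\label{prop:profile}
As $t\to\infty$, the following holds.
\begin{itemize}
\item In case {\rm(W)}, $m(t)\to0$.
\item In case {\rm(C)}, $m(t)\to\theta$ and $u\to\theta$ locally uniformly.
\item In case {\rm(B)}, $u(x,t)\to0$ as $|x|\to\infty$ uniformly in $t$, and $u(\cdot,t)$ approaches in the uniform norm a compact set of positive stationary solutions that vanish at infinity.
\end{itemize}
\end{prop}
\begin{proof}
In cases (W) and (C), every limit $\varphi$ has $f(\varphi)\ge0$. By~\eqref{eq:k}, $k*\varphi$ is concave and bounded, hence constant. So $f(\varphi)\equiv0$, and $\varphi\le\theta$ because $\varphi\not\equiv1$. In case (C) we also know that $m(t)>\theta$, and the maximum is attained in $[-b,b]$. Thus every limit with $x_n=0$ touches $\theta$, and is identically $\theta$.

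In case (B), suppose that the uniform decay fails, say on the right. Then there are $r\in(0,\theta)$ and $x_n,t_n\to\infty$ with $u(x_n,t_n)=r$. The corresponding limit $\varphi$ is nonincreasing, and $\varphi(0)=r$. The constant $\varphi(-\infty)$ is itself a limit of $u$, so it is at most $\theta$. Hence $f(\varphi)\le0$, and $k*\varphi$ is convex and bounded. This forces $f(\varphi)\equiv0$, contradicting $f(r)<0$. The remaining claim follows from Lemma~\ref{lem:uc}, Proposition~\ref{prop:limits} and $m(t)>\theta$.
\end{proof}

\subsection{Refined asymptotics for the free boundary: weak Allee effect}
Let $\Phi$ be the positive solution of
$$
\Phi''+\Phi^p=0\quad\text{in }(-1,1),\qquad\Phi(\pm1)=0,
$$
which is unique by scaling. We expect $u$ to stay close to a rescaling of $\Phi$ in its habitat. As $\Phi$ is unstable, barriers are not suited to prove this. We use the energy instead, to show that $u$ is almost stationary at most times.

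\begin{teo}\label{teo:W}
In case {\rm(W)},
$$
\lim_{t\to\infty}\frac{\pm s^\pm(t)}{t^{\frac{p-1}{2p}}}=\left(\frac{2p}{p-1}\,\mu\,\a\Big(\frac\a a\Big)^{\frac1{p-1}}|\Phi'(1)|\right)^{\frac{p-1}{2p}}.
$$
\end{teo}
\begin{proof}
Let $\gamma=2/(p-1)$, $E=E(u(\cdot,t))\ge0$, and
$$
S(t)=\int f(u(\cdot,t)),\qquad Q=(sD)^{1/2},\qquad\sigma=s+\frac\mu2M .
$$
Then $\|\partial_tu\|_1\le\sqrt2\,Q$. By~\eqref{eq:mass}, $\dot\sigma=\mu S/2$, and $\sigma/s\to1$ because $m\to0$. All the times below are large.

\smallskip
\noindent\textsc{Step 1.} \emph{We have}
\begin{equation}\label{eq:W1}
cs^{-\gamma}\le m\le Cs(S+Q),\qquad E\le Cm(S+Q).
\end{equation}

The lower bound for $m$ follows from Lemma~\ref{lem:vanishing} with $R=s+b$, since $u$ does not vanish. The bound for $E$ follows from $2E\le-\int u\L u=\int u(f(u)-\partial_tu)$.

Let $\tilde u=k*u$, which is supported in $[s^--d,s^++d]$. By~\eqref{eq:k}, $\a\tilde u''$ equals $\partial_tu-f(u)$ in $\Omega_t$ and is nonnegative outside. Its integral is zero. Hence
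\begin{equation}\label{eq:W2}
|\tilde u'|\le\|\tilde u''\|_1\le C(S+Q),\qquad\tilde u\le Cs(S+Q).
\end{equation}
As $J*u\le C\max\tilde u$, it remains to show that $u\le CJ*u$.

There is $c_0\in(0,1)$ such that $\int_{\Omega_t}J(x-z)J(z-y)\d z\ge c_0J(x-y)$ for all $x,y\in\Omega_t$, as one sees by integrating near $(x+y)/2$. Take $T$ such that $0\le f(u)\le c_0u/2$ for $t\ge T$. Then $\partial_t(J*u)\ge(c_0-1)J*u$ in $\Omega$. Thus, if $C\ge2/c_0$, the function $w=CJ*u-u$ satisfies $\partial_tw\ge-(1-c_0/2)w$ in $\Omega$. It is nonnegative outside $\Omega$, and also at time $T$ if $C$ is large. Hence $w\ge0$ for $t\ge T$.

\smallskip
\noindent\textsc{Step 2.} \emph{If $Q/S\to0$ along a sequence $t_n\to\infty$, then along it}
$$
s^{\gamma+1}S\to S_*:=2\a(\a/a)^{1/(p-1)}|\Phi'(1)| .
$$

Evaluating at time $t_n$, define
$$
U_n(y)=\frac{\a\,\tilde u(sy)}{sS},\qquad\nu_n(y)=\frac sS\,f(u(sy)).
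$$
The $\nu_n$ are probability densities, and by~\eqref{eq:W2} the $U_n$ are uniformly Lipschitz. Along a subsequence, $U_n\to U$ uniformly and $\nu_n\rightharpoonup\nu$, where $U(\pm1)=0$ and $-U''=\nu$ in $(-1,1)$. By Lemma~\ref{lem:reflection} and (f2), $\nu_n$ is monotone in each half of $\{|y|\ge b/s\}$. So $\nu$ is not concentrated at $\pm1$, and $U>0$ in $(-1,1)$. In particular $sS\le Cm\to0$.

For $|x|\ge b+2d$, monotonicity places $u(x)$ between $\tilde u(x-d)$ and $\tilde u(x+d)$. Hence $\a u(sy)/(sS)\to U(y)$ for $y\ne0$, and these functions are bounded, by~\eqref{eq:W1}. Using (W), we get
$$
\nu_n=\Lambda_n\big(U^p+o(1)\big)\quad\text{in }L^1,\qquad\Lambda_n=a\,\a^{-p}s^{p+1}S^{p-1}.
$$
Therefore $\Lambda_n\to\Lambda=1/\int U^p$ and $-U''=\Lambda U^p$. Thus $\Lambda^{1/(p-1)}U=\Phi$, and $\Lambda^{1/(p-1)}=\int\Phi^p=2|\Phi'(1)|$. This is the claim.

\smallskip
\noindent\textsc{Step 3.} Fix $\delta\in(0,1)$. By Step 2 there is $A\ge1$ such that
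\begin{equation}\label{eq:W3}
|\sigma^{\gamma+1}S-S_*|\le\delta\quad\text{at all large times at which }S\ge AQ .
\end{equation}
We call these times good, and the other large times bad. Constants may now depend on $A$.

We claim that $Z=\sigma^{2\gamma+1}E$ is bounded. At good times,~\eqref{eq:W1} and~\eqref{eq:W3} give $E\le CsS^2\le Cs^{-2\gamma-1}$, so that $Z\le C$. At bad times $E\dot\sigma/\sigma\le CmQ^2/s=CmD$. Since $m\to0$,~\eqref{eq:energy} yields
$$
\dot Z\le-\sigma^{2\gamma+1}D(1-Cm)\le0 .
$$
This proves the claim. Integrating by parts and using $E\ge0$, we deduce
\begin{equation}\label{eq:W4}
\int_T^t\sigma^{2\gamma+3}D\le C+C\int_T^tZ\sigma\dot\sigma\le C\sigma(t)^2 .
\end{equation}

At bad times~\eqref{eq:W1} gives $s^{\gamma+1}Q\ge c$. Therefore, at those times,
$$
|\sigma^{\gamma+1}S-S_*|\le C(s^{\gamma+1}Q+1)\le Cs^{2\gamma+2}Q^2\le C\sigma^{2\gamma+3}D .
$$
We now integrate the identity $\frac{\rm d}{{\rm d}t}\sigma^{\gamma+2}=\frac{(\gamma+2)\mu}2\sigma^{\gamma+1}S$. By~\eqref{eq:W3} and~\eqref{eq:W4},
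$$
\Big|\frac{2\,\sigma(t)^{\gamma+2}}{(\gamma+2)\mu}-S_*t\Big|\le\delta t+C\sigma(t)^2 .
$$
Since $\sigma^2=o(\sigma^{\gamma+2})$ and $\delta$ is arbitrary, $\sigma^{\gamma+2}\sim(\gamma+2)\mu S_*t/2$. As $\gamma+2=2p/(p-1)$, this is the result.
\end{proof}

\subsection{Refined asymptotics for the free boundary: bistable case}
Here the speed is determined by the tail of the stationary solutions. The function
$$
\ell(\alpha)=\int_\R J(z){\rm e}^{\alpha z}\d z-1+f'(0)
$$
is increasing in $[0,\infty)$ and has a unique positive zero $\alpha_*$.

\begin{teo}\label{teo:B}
In case {\rm(B)}, $\pm s^\pm(t)/\log t\to1/\alpha_*$ as $t\to\infty$.
\end{teo}
\begin{proof}
Let $0<\alpha<\alpha_*$. By Proposition~\ref{prop:profile} there is $X\ge b$ such that $f(u)\le(f'(0)-\ell(\alpha))u$ for $x\ge X$ and all $t$. The function $C{\rm e}^{-\alpha x}$ solves the corresponding linear equation, and it exceeds $u$ for $x\le X$ if $C$ is large. By Lemma~\ref{lem:mp}, $u\le C{\rm e}^{-\alpha x}$. Hence $\dot s^+\le C{\rm e}^{-\alpha s^+}$, and $s^+\le\alpha^{-1}\log t+C$.

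Now let $\alpha>\alpha_*$ and $\delta=\ell(\alpha)/2$. Take $X\ge b$ such that $f(u)\ge(f'(0)-\delta)u$ for $x\ge X$. By Proposition~\ref{prop:profile} there are $T$ and $c_1>0$ such that $u\ge c_1$ in $[X-d,X+1]\times[T,\infty)$. Define
$$
\underline u=c\big({\rm e}^{-\alpha x}-{\rm e}^{-\alpha\sigma(t)}\big)_+,\qquad\dot\sigma=c_0{\rm e}^{-\alpha\sigma},\quad\sigma(T)=X+1,
$$
with $c$ so small that $\underline u\le c_1$ for $x\ge X-d$. If $c_0$ is small, then for $X<x<\sigma$,
$$
\L\underline u+(f'(0)-\delta)\underline u\ge c\,\delta\,{\rm e}^{-\alpha\sigma}\ge\partial_t\underline u .
$$
Hence $u\ge\underline u$ for $x\ge X-d$ as long as $\sigma\le s^+$. At a first time with $\sigma=s^+$ we would have $\dot s^+\ge\mu\int_\sigma^\infty J*\underline u=c_2{\rm e}^{-\alpha\sigma}$, with $c_2>0$ independent of $c_0$. This is impossible if $c_0<c_2$. So $s^+>\sigma\ge\alpha^{-1}\log t-C$. We conclude by letting $\alpha\to\alpha_*$.
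\end{proof}

\subsection{Refined asymptotics for the free boundary: combustion}
In this case the reaction acts, at large scale, as a Dirichlet condition at the origin. For $A>0$, let $\xi(A)$ be the positive root of $\sqrt\pi\,\xi\,{\rm e}^{\xi^2}\erf\xi=A$.

\begin{teo}\label{teo:C}
In case {\rm(C)}, $\pm s^\pm(t)/\sqrt t\to2\sqrt{\a}\,\xi(\mu\theta)$ as $t\to\infty$.
\end{teo}
\begin{proof}
Since $m(t)\to\theta$, after enlarging $b$ we may assume that $u\le\theta+\eta$ for $x\ge b$ and all $t$. In that range $f$ is nonnegative and nondecreasing. Let $G(x,t)=\int_0^tf(u(x,r))\d r$.

\smallskip
\noindent\textsc{Step 1.} \emph{$G(\lambda x,\lambda^2t)\to0$ as $\lambda\to\infty$, locally uniformly in $x>0$, $t\ge0$.}

Let $R\ge2b$, and let $\tau$ be the time at which $s^+=R$. Then $G(R,t)=0$ for $t\le\tau$. For $t\ge\tau$ we have $u\le\theta+\delta$, where $0<\delta=\delta(R)\to0$ as $R\to\infty$. Take $\zeta\in C_c^\infty((1/2,1))$ with $\zeta\ge0$, $\int\zeta=1$ and $|\zeta''|\le C\zeta^{1/2}$, for instance a fourth power. Set $\zeta_R=R^{-1}\zeta(\cdot/R)$ and
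$$
Y(t)=\int(\theta+\delta-u)\zeta_R\ge0,\qquad t\ge\tau .
$$
By~\eqref{eq:k}, $\L\zeta_R=\a R^{-3}(\zeta''(x/R)+O(1/R))$, with support in an interval of length at most $R+2d$. The Cauchy--Schwarz inequality and the monotonicity of $u$ give
$$
\dot Y=\int(\theta+\delta-u)\L\zeta_R-\int f(u)\zeta_R\le\frac C{R^2}\Big(Y^{1/2}+\frac1R\Big)-f(u(R,t)).
$$
If $f(u(R,t))>0$, then $u>\theta$ on the support of $\zeta_R$, so that $Y<\delta$. Consequently, for almost every $t\ge\tau$,
$$
\frac{\rm d}{{\rm d}t}\min\{Y,2\delta\}\le\frac C{R^2}\Big(\delta^{1/2}+\frac1R\Big)-f(u(R,t)).
$$
Thus $G(R,t)\le2\delta+C(\delta^{1/2}+R^{-1})t/R^2$, which proves the claim.

\smallskip
\noindent\textsc{Step 2.} We integrate in time, as in~\cite{Duv}. Let
$$
V(x,t)=\int_0^tk*u(x,r)\d r,\qquad\Gamma(x,t)=\int_0^t\mathbf 1_{\{x\ge s^+(r)\}}J*u(x,r)\d r .
$$
By~\eqref{eq:k},
\begin{equation}\label{eq:V}
\a\,\partial^2_{xx}V=u+\Gamma-G\quad\text{for }x>b .
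\end{equation}
At time $r$, the integrand of $\Gamma$ is supported in $[s^+(r),s^+(r)+d]$ and has mass $\dot s^+(r)/\mu$. Hence $\int_I\Gamma(\cdot,t)\le(|I|+d)/\mu$ for every interval $I$. For the same reason,
$$
\Gamma(\lambda x,\lambda^2t)-\mu^{-1}\mathbf 1_{\{\lambda x<s^+(\lambda^2t)\}}\to0\quad\text{in the sense of distributions in }x>0 .
$$

The functions $V_\lambda(x,t)=\lambda^{-2}V(\lambda x,\lambda^2t)$ are uniformly Lipschitz in $t$. By~\eqref{eq:V} and Step~1, their second space derivatives are locally bounded in $L^1$ in $x>0$. So, along a sequence $\lambda\to\infty$, $V_\lambda\to W$ locally uniformly in $x>0$. By Helly's theorem we may also assume that $s^+(\lambda^2t)/\lambda\to\sigma(t)\in[0,\infty]$ for all $t$. With $\chi=\mathbf 1_{\{x<\sigma(t)\}}$, we obtain
\begin{equation}\label{eq:obstacle}
\partial_tW-\a\,\partial^2_{xx}W=-\chi/\mu,\qquad0\le W\le\theta t,\qquad W=0\ \text{ for }x>\sigma(t).
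\end{equation}

Let us find the boundary value of $W$. As $G\ge0$,~\eqref{eq:V} shows that the positive part of $\partial^2_{xx}V$ has integral $O(\lambda)$ over $[b,b+\lambda]$. Comparing $V$ with its chord we get
$$
V(b+\lambda x,\lambda^2t)\ge(1-x)V(b,\lambda^2t)-Cx\lambda^2\quad\text{for }0<x<1 .
$$
Since $u\to\theta$ locally uniformly, $W(x,t)\ge(1-x)\theta t-Cx$. So $W(0^+,t)=\theta t$.

Now consider Neumann's solution of the local Stefan problem,
$$
U_*(x,t)=\theta\left(1-\frac{\erf\big(x/(2\sqrt{\a t})\big)}{\erf\xi}\right)_+,\qquad\sigma_*(t)=2\xi\sqrt{\a t},\qquad\xi=\xi(\mu\theta).
$$
It satisfies $\dot\sigma_*=-\mu\a\,\partial_xU_*$ on its free boundary. Hence $W_*=\int_0^tU_*$ and $\chi_*=\mathbf 1_{\{x<\sigma_*(t)\}}$ also satisfy~\eqref{eq:obstacle}, with the same boundary value. Almost everywhere, $\chi=1$ where $W>0$ and $\chi_*=1$ where $W_*>0$. Thus $(\chi-\chi_*)\,{\rm sign}(W-W_*)\ge0$, and $|W-W_*|$ is subcaloric by Kato's inequality. It is bounded for bounded times and has zero initial and boundary values, so it vanishes. Therefore $\chi=\chi_*$ almost everywhere. By monotonicity $\sigma=\sigma_*$, and the theorem follows by taking $t=1$.
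\end{proof}

Step 2 also applies to Problem (HL) of~\cite{CQW}, in which $f=0$, $\mu=1$, $\Omega_t=(0,s(t))$, and $u=A>0$ in $(-d,0)$. It is shown there that $t^{-1/2}s(t)$ converges when $\|u_0\|_\infty<A$. We can remove this restriction and identify the limit.

\begin{prop}
The solution of Problem {\rm(HL)} with $A>0$ and $u_0$ bounded satisfies $t^{-1/2}s(t)\to2\sqrt\a\,\xi(A)$.
\end{prop}
\begin{proof}
By~\cite[Section 4.3]{CQW}, $u\to A$ locally uniformly. By Lemma~\ref{lem:mp}, $(u-A)_+\to0$ uniformly. So Step 2 applies with $G=0$, $b=d+s(0)$ and $A$ in place of $\theta$. That step does not use the monotonicity of $J$.
\end{proof}

\subsection{Asymptotic behaviour for the corresponding local problem}
We end with the superlinear Stefan problem
\begin{equation}\label{eq:local}
\partial_tu=\partial^2_{xx}u+u^p\ \text{ for }|x|<s(t),\qquad u(\pm s(t),t)=0,\qquad\dot s(t)=-\partial_xu(s(t),t),
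\end{equation}
where $p>1$, and $u_0\in C^1([-s(0),s(0)])$ is even, positive in the interior and zero at the ends. Every global solution tends to zero uniformly~\cite{GST,FS}. Slow solutions, that is, global ones with $s(t)\to\infty$, exist~\cite{FS}.

\begin{teo}\label{teo:local}
Let $u$ be a slow solution of~\eqref{eq:local}. Then no solution with $\hu_0\ge u_0$, $\hu_0\not\equiv u_0$, is global. Moreover,
$$
\lim_{t\to\infty}\frac{s(t)}{t^{\frac{p-1}{2p}}}=\Big(\frac{2p}{p-1}|\Phi'(1)|\Big)^{\frac{p-1}{2p}}.
$$
\end{teo}
\begin{proof}
Suppose that $\hu$ is global. The strong maximum principle and Hopf's lemma give $\widehat s>s$ for $t>0$, so that $\hu(\cdot,1)\ge(1+\kappa)u(\cdot,1)$ for some $\kappa>0$. Take $q=p$ and $\Lambda$ with $H(1+\kappa,\Lambda)\ge1$. Let $z$ solve the heat equation for $|x|<s(t)$, with zero boundary values and $z(\cdot,1)=\Lambda u(\cdot,1)$. By concavity, $H(\hu,z)$ is a supersolution, and hence $u\le H(\hu,z)\le z$. Therefore $\dot s\le-\partial_xz(s(t),t)=-\frac12\frac{\rm d}{{\rm d}t}\int z$. So $s$ is bounded, a contradiction.

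For the speed we repeat the proof of Theorem~\ref{teo:W} with $\a=a=\mu=1$, $\tilde u=u$, and $E=\int\big(\frac12(\partial_xu)^2-\frac1{p+1}u^{p+1}\big)$. Let us check its ingredients. Identity~\eqref{eq:mass} and Lemma~\ref{lem:vanishing} hold with the same proofs. Lemma~\ref{lem:reflection} is the reflection argument of~\cite{DL}. The bound $m\le Cs(S+Q)$ is now immediate from~\eqref{eq:W2}. The energy satisfies $\dot E=-D-\dot s^3\le-D$, and this inequality is all that Step 3 needs. Finally, $E\ge0$. Otherwise the solution of the Dirichlet problem in the habitat frozen at that time would blow up~\cite{L}, and so would $u$.
\end{proof}

\end{document}
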